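\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newcommand{\G}{\mathbf G}
\newcommand{\F}{\mathbb F}
\newcommand{\A}{\mathcal A}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\Alt}{\operatorname{Alt}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\SU}{\mathrm{SU}}

\begin{document}
\title{Products of three twisted conjugacy classes in quasisimple groups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Nikolov and Segal showed that a large finite quasisimple group $S$ is a product of $M(q)$ sets $[S,(\alpha_j\beta_j)^{q_j}]$, where the automorphisms $\beta_j$ and the divisors $q_j$ of $q$ are prescribed and the $\alpha_j$ are suitable inner automorphisms. We improve this in two ways.

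(1) Three factors suffice as soon as $|S|>A^q$, where $A$ is an absolute constant. Both the number three and the exponential form of the bound are best possible.

(2) Three factors also suffice for arbitrary non-trivial words in place of powers, and for central products of large quasisimple groups. Hence a word has width at most three in every finite group whose composition factors are non-abelian and sufficiently large. This proves a conjecture of Nikolov.
\end{abstract}

\section{Introduction}

A perfect group is \emph{quasisimple} if it is simple modulo its centre. For an automorphism $\gamma$ of a group $S$, put
\[
[S,\gamma]=\{x^{-1}x^\gamma\mid x\in S\}.
\]
The principal result of Nikolov and Segal in \cite{NS}, their Theorem 1.2, provides numbers $C(q)$ and $M=M(q)$ such that
\[
S=\prod_{j=1}^{M}[S,(\alpha_j\beta_j)^{q_j}]
\]
for some inner automorphisms $\alpha_j$, whenever $S$ is finite and quasisimple, $|S/\mathrm Z(S)|>C(q)$, the $\beta_j$ are automorphisms of $S$ and the $q_j$ divide $q$. We determine the best value of $M(q)$ and the order of growth of $\log C(q)$.

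\begin{theorem}\label{powers}
There is an absolute constant $A$ with the following property. Let $q\in\mathbb N$ and let $S$ be a finite quasisimple group with $|S|>A^q$. For any $\beta_1,\beta_2,\beta_3\in\Aut(S)$ and any positive integers $q_1,q_2,q_3\le q$, there are inner automorphisms $\alpha_1,\alpha_2,\alpha_3$ such that
\[
S=[S,(\alpha_1\beta_1)^{q_1}]\cdot[S,(\alpha_2\beta_2)^{q_2}]\cdot[S,(\alpha_3\beta_3)^{q_3}].
\]
\end{theorem}

\begin{theorem}\label{words}
Let $w_1,w_2,w_3$ be non-trivial words in $d$ letters. There is a number $C=C(w_1,w_2,w_3)$ with the following property. Let $N$ be a central product of finite quasisimple groups, each of order greater than $C$. For any $\beta_{ji}\in\Aut(N)$ $(j\le3,\ i\le d)$ there are inner automorphisms $\alpha_{ji}$ such that
\[
N=\prod_{j=1}^3\,[N,\,w_j(\alpha_{j1}\beta_{j1},\ldots,\alpha_{jd}\beta_{jd})].
\]
\end{theorem}

Write $w(G)$ for the set of values of a word $w$ in a group $G$. The proof of Theorem \ref{words} also yields

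\begin{corollary}\label{anab}
Given non-trivial words $w_1,w_2,w_3$, there is a number $C$ such that $G=w_1(G)w_2(G)w_3(G)$ for every finite group $G$ whose composition factors are all non-abelian of order greater than $C$.
\end{corollary}

Theorem \ref{powers} is sharp in both respects, as we show in Section \ref{examples}. Two factors fail for infinitely many quasisimple groups, whatever the exponents, and for $(q_1,q_2)=(2,3)$ they fail for infinitely many simple groups. When $q\ge12$ is a multiple of $6$, there is a simple group of order greater than $2^{q/2-1}$ for which no number of factors suffices. We do not compute $A$, and we do not know whether two factors would do in Corollary \ref{anab}.

The closest earlier work is Nikolov's paper \cite{N}. It extends the theorem of \cite{NS} to an arbitrary word $w$ and to direct powers of simple groups, with a number of factors $f(w)$ depending on $w$. It deduces that $w$ has width at most $f(w)$ in the groups of Corollary \ref{anab} (\cite{N}, Proposition 6 and Theorem 5). Nikolov conjectures there that $f(w)$ can be replaced by a constant less than $10$, and Corollary \ref{anab} confirms this. For a single large group without outer automorphisms, Larsen, Shalev and Tiep proved that $S=w_1(S)w_2(S)$ if $S$ is simple \cite{LST1}, and that $S=w_1(S)w_2(S)w_3(S)$ if $S$ is quasisimple \cite{LST2}. Refinements, including effective bounds for powers, are due to Guralnick and Tiep \cite{GT}.

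We rely on the Classification of finite simple groups. Section \ref{lie} sets up the groups of Lie type, and Section \ref{count} contains two counting lemmas. In Section \ref{deduce} we define `generic' automorphisms and reduce everything to three propositions about them. The first is a character estimate, proved in Section \ref{chars}. The other two say that powers and word values can be made generic, and are proved in Sections \ref{large}--\ref{wordsec}.

\subsection*{Notation}

Automorphisms act on the right, $\bar g$ is the automorphism $x\mapsto g^{-1}xg$, and ${}^bx=x^{b^{-1}}$. The letter $\chi$ denotes an irreducible complex character, and $\kappa(S)$ is the least degree of a non-trivial one. We write $X\ll Y$ for $X=O(Y)$, and $y_s$ for the semisimple part of an element $y$ of an algebraic group.

\section{Background on groups of Lie type}\label{lie}

General references are \cite{GLS}, \S\S1.15 and 2.5, and \cite{MT}. Let $\G$ be a simple, simply connected algebraic group of rank $r$ over $\overline\F_p$. Let $\A$ be the group of abstract automorphisms of $\G$ generated by its bijective endomorphisms. There is a homomorphism $\nu:\A\to\langle\sqrt p\rangle\le\mathbb R_{>0}$ sending the standard $p$-power Frobenius map to $p$. Its kernel consists of the automorphisms of $\G$ as an algebraic group, and the sixth power of each of these is inner. The elements with $\nu>1$ are the Steinberg endomorphisms.

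Fix a Steinberg endomorphism $F$, and put $Q=\nu(F)$ and $S=\G^F$. Then $|S|\le Q^{\dim\G}\le Q^{4r^2}$, and $|\mathbf L^F|\le(Q+1)^{\dim\mathbf L}$ for every connected reductive $F$-stable subgroup $\mathbf L$. With finitely many exceptions, these groups $S$ are the universal covers of the simple groups of Lie type, and restriction maps $C_\A(F)$ onto $\Aut(S)$ with kernel $\langle F\rangle$.

\subsection*{Automorphisms}

Let $\beta\in\Aut(S)$ be induced by $b\in C_\A(F)$. The \emph{field order} $m=m(\beta)$ is the order of $\nu(b)$ modulo $\langle Q\rangle$. It is unchanged when $\beta$ is multiplied by an inner automorphism. Put $Q_0=Q^{1/m}$, so that $\nu(b)=Q_0^c$ with $c$ coprime to $m$. Choose integers $i,i'$ with $im+i'c=1$, and set
\begin{equation}\label{uv}
u=F^ib^{i'},\qquad v=b^mF^{-c}.
\end{equation}
Then $\nu(u)=Q_0$ and $\nu(v)=1$, and $v$ induces $\beta^m$ on $S$. In particular $v^6=\bar y$ for some $y\in\G$, and $\beta^{6m}$ is conjugation by $y$. We write $y=y(\beta)$; it is determined by $\beta$ modulo $\mathrm Z(\G)$.

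The next lemma is a form of Shintani descent; compare \cite{H}.

\begin{lemma}\label{descent}
\emph{(i)} $C_S(\beta)=C_\G(v)\cap\G^u$.

\emph{(ii)} For each $x\in\G^u$ there is $s\in S$ such that $(\bar s\beta)^m$ is induced by a $\G$-conjugate of $\bar xv$.
\end{lemma}

\begin{proof}
We have $F=u^mv^{-i'}$ and $b=u^cv^i$, which gives (i). In the semidirect product $\G\rtimes\langle F,b\rangle$, the elements $u$ and $xv$ commute. Hence so do
\[
F'=u^m(xv)^{-i'}\in\G F\quad\text{and}\quad b'=u^c(xv)^i\in\G b,
\]
and $b'^mF'^{-c}=xv$. By the Lang--Steinberg theorem, $F'^h=F$ for some $h\in\G$. Then $b'^h=sb$ commutes with $F$, so $s\in S$, and $(sb)^mF^{-c}=(xv)^h$.
\end{proof}

\subsection*{Cocharacters}

Let $\F=\F_{Q^2}$ if $F$ is of Suzuki or Ree type, and $\F=\F_Q$ otherwise. Write $|\F|=p^f$. Let $T$ be a maximal torus in a Borel subgroup $B$. Consider cocharacters
\[
\sum_{\sigma>0}p^{e(\sigma)}\sigma^\vee,
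\]
where the integer $e(\sigma)\ge0$ depends only on the length of the root $\sigma$. Such a cocharacter pairs with a simple root $\sigma$ to give $2p^{e(\sigma)}$, since the reflection in $\sigma$ permutes the other positive roots. So it is strictly dominant. Its restriction to $\F^*$ will be called an \emph{elementary map} for $(T,B)$. This restriction depends only on the residues of the $e(\sigma)$ modulo $f$. Any $b\in\A$ carries elementary maps for $(T,B)$ to elementary maps for $(T^b,B^b)$.

Suppose that $T$ and $B$ are $F$-stable, and put $\theta_0(t)=\prod_{\sigma>0}\sigma^\vee(t)$. Define $\theta:\F^*\to T^F$ by $\theta(t)=\theta_0(t)\theta_0(t)^F$ in the Suzuki and Ree cases, and $\theta=\theta_0$ otherwise. For each positive root $\sigma$,
\begin{equation}\label{theta}
\sigma(\theta(t))=t^{n_\sigma}\quad\text{with}\quad 0<n_\sigma\ll r|\F|/Q .
\end{equation}

\subsection*{Character degrees}

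We use the following known facts.

\begin{itemize}
\item[(D1)] $\kappa(S)\gg Q^r$, and $\kappa(S)\gg Q^{2r-3}$ if $\G$ has type $D_r$ or $E_6$ \cite{LaSe}.

\item[(D2)] If $S$ is classical of large rank, its non-trivial irreducible characters have degree at least $Q^{2r-O(1)}$, apart from at most $Q+1$ \emph{Weil characters}. These occur for linear and unitary groups, and for symplectic groups with $Q$ odd. For $\SL_4(Q)$ and $\SU_4(Q)$, the non-trivial irreducible characters other than Weil characters have degree $\gg Q^4$. See \cite{TZ}.

\item[(D3)] As $S$ runs over all finite quasisimple groups and $|S|\to\infty$, we have $\sum_{\chi\ne1}\chi(1)^{-2}\to0$. If type $A_1$ is excluded, then $\sum_{\chi\ne1}\chi(1)^{-1}\to0$ (\cite{LiS}, Theorem 1.1).
\end{itemize}

\section{Counting lemmas}\label{count}

Let $G$ be a finite group, let $\gamma\in\Aut(G)$, and let $\rho$ be a unitary representation affording $\chi$. If $\chi$ is $\gamma$-invariant, there is a unitary $R$, unique up to a scalar, with $\rho(x^\gamma)=R^{-1}\rho(x)R$ for all $x$. Put $a_\chi(\gamma)=|\tr R|$ in this case, and $a_\chi(\gamma)=0$ otherwise. Define
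\[
E(\gamma)=\sum_{\chi\ne1}\frac{a_\chi(\gamma)^3}{\chi(1)}.
\]
Part (i) below is a version of the Frobenius formula. Part (iii) adapts the tensor power argument used in \cite{GLT}.

\begin{lemma}\label{fourier}
\emph{(i)} If $\sum_{\chi\ne1}a_\chi(\gamma_1)a_\chi(\gamma_2)a_\chi(\gamma_3)/\chi(1)<1$, then $G=[G,\gamma_1][G,\gamma_2][G,\gamma_3]$.

\emph{(ii)} $\sum_\chi a_\chi(\gamma)^2=|C_G(\gamma)|$. Hence the characters of degree at least $D$ contribute at most $|C_G(\gamma)|^{3/2}/D$ to $E(\gamma)$.

\emph{(iii)} $a_\chi(\gamma)^4\le\langle\chi^2,\chi^2\rangle\,|C_G(\gamma)|$.
\end{lemma}

\begin{proof}
Let $P_\chi(\gamma)$ be the average of $\rho(x^{-1}x^\gamma)$ over $x\in G$. By Schur's lemma it equals $(\tr R^{-1}/\chi(1))R$ if $\chi$ is $\gamma$-invariant, and is zero otherwise. By Fourier inversion, the proportion of triples $(x_1,x_2,x_3)$ with $\prod_jx_j^{-1}x_j^{\gamma_j}=g$ is
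\[
\frac1{|G|}\sum_\chi\chi(1)\tr\big(P_\chi(\gamma_1)P_\chi(\gamma_2)P_\chi(\gamma_3)\rho(g)^{-1}\big).
\]
The trivial character contributes $1$ to the sum. The term for $\chi$ has absolute value at most $\prod_ja_\chi(\gamma_j)/\chi(1)$, and (i) follows. The same formula with one factor and $g=1$ gives (ii).

For (iii) we may assume that $\chi$ is invariant. Write $\chi^2=\sum n_\psi\psi$. The operator $R\otimes R$ permutes the isotypic components of $\rho\otimes\rho$. On a component that it fixes, it acts as the tensor product of the operator $R$ belonging to $\psi$ with a unitary matrix of size $n_\psi$. Thus $a_\chi(\gamma)^2\le\sum n_\psi a_\psi(\gamma)$. Now apply Cauchy--Schwarz and (ii).
\end{proof}

The group $\SL_2(Q)$ needs a direct argument, in the manner of Macbeath \cite{M}.

\begin{lemma}\label{sl2}
Let $S=\SL_2(Q)$ with $Q\ge7$. If each of $g_1,g_2,g_3\in\GL_2(Q)$ has distinct eigenvalues, then $S=[S,\bar g_1][S,\bar g_2][S,\bar g_3]$.
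\end{lemma}

\begin{proof}
The $S$-class $C_j$ of $g_j^{-1}$ consists of all matrices with its trace and determinant. The product in question is $C_1C_2C_3\,g_1g_2g_3$. So we must show that $C_1C_2C_3$ contains every matrix of the appropriate determinant.

A non-scalar matrix $h$ is conjugate to $\left(\begin{smallmatrix}0&-D\\1&T\end{smallmatrix}\right)$; take it in this form. There is a matrix $x$ with trace $\tau$, determinant $\delta$, bottom row $(c,d)$ and $\tr(hx)=z$ exactly when
\begin{equation}\label{conic}
d^2-Tcd+Dc^2-\tau d+zc+\delta=0.
\end{equation}
If $h$ has distinct eigenvalues, the quadratic part is non-degenerate. A translation then removes the linear terms, and (\ref{conic}) is soluble for every $z$, since a non-degenerate binary form over $\F_Q$ takes all values. Taking $x\in C_2^{-1}$, we see that $C_1C_2$ contains every matrix with distinct eigenvalues and the appropriate determinant.

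It remains to find, for any invertible $h$, a matrix with distinct eigenvalues in $hC_3^{-1}$. This is clear for scalar $h$. Otherwise, putting $d=0$ and $c\ne0$ in (\ref{conic}) shows that at least $(Q-1)/2\ge3$ traces occur in $hC_3^{-1}$. At most two of them give a repeated eigenvalue.
\end{proof}

\section{Deduction of the main results}\label{deduce}

We argue by contradiction, along a sequence of counterexamples. Automorphisms of a perfect group lift to its universal central extension, and the required factorisations pass to quotients and to direct products. So we may assume that $S$ is its own universal cover and that $|S|\to\infty$. For Theorem \ref{powers} we may assume that $q=o(\log|S|)$. For Theorem \ref{words} the words are fixed, and we may assume that $N=S^\Omega$ is a direct power of $S$.

By the Classification, after passing to a subsequence we are in one of three cases:
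\begin{itemize}
\item[(A)] $S=2.\Alt(n)$ and $n\to\infty$; here $\Aut(S)=\Sym(n)$.
\item[(B)] $S=\G^F$, the rank $r$ is fixed, and $Q\to\infty$.
\item[(C)] $S=\G^F$ is classical and $r\to\infty$; if $p=2$ we treat type $B_r$ as type $C_r$.
\end{itemize}
From here to the end of Section \ref{wordsec}, assertions refer to all sufficiently late terms of such a sequence. Estimates are uniform in $\Omega$ and in the automorphisms concerned. We fix a constant $c_0\ge6$, sufficiently large in terms of the words when these are present.

\begin{definition}
In case (A), $\gamma\in\Aut(S)$ is \emph{generic} if it has at most $c_0$ cycles, counting fixed points, and stabilises a set of two points.

An element $y\in\G$ is \emph{almost regular} if $\dim C_\G(y_s)=r$ in case (B), and if $\dim C_\G(y_s)\le r+110$ in case (C). In these two cases, $\gamma\in\Aut(S)$ is \emph{generic} if $m(\gamma)\ge8r$ or $y(\gamma)$ is almost regular.

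Now let $\gamma\in\Aut(S^\Omega)=\Aut(S)\wr\Sym(\Omega)$. For a cycle $c$ of $\gamma$ on $\Omega$, choose a base point $\omega\in c$, and let $\gamma_c$ be the restriction of $\gamma^{|c|}$ to the factor indexed by $\omega$. We call $\gamma$ \emph{generic} if $\gamma_c$ is generic whenever $|c|\le4$.
\end{definition}

Conjugates and inverses of generic automorphisms are generic, and the choice of base points is immaterial. The following three propositions are proved in later sections.

\begin{proposition}\label{small}
If $\gamma\in\Aut(S)$ is generic then $E(\gamma)=o(1)$, except possibly when $S=\SL_2(Q)$ and $\gamma$ is conjugation by an element of $\GL_2(Q)$ with distinct eigenvalues. In that case $E(\gamma)$ and all the $a_\chi(\gamma)$ are $O(1)$.
\end{proposition}

\begin{proposition}\label{genpower}
If $\beta\in\Aut(S)$ and $1\le k=o(\log|S|)$, then $(\alpha\beta)^k$ is generic for some inner automorphism $\alpha$.
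\end{proposition}

\begin{proposition}\label{genword}
Fix a non-trivial word $w$. If $\beta_1,\ldots,\beta_d\in\Aut(S^\Omega)$, then $w(\alpha_1\beta_1,\ldots,\alpha_d\beta_d)$ is generic for some inner automorphisms $\alpha_i$.
\end{proposition}

Theorems \ref{powers} and \ref{words} follow from the last two propositions and the next lemma.

\begin{lemma}\label{three}
If $\gamma_1,\gamma_2,\gamma_3$ are generic automorphisms of $N=S^\Omega$, then $N=[N,\gamma_1][N,\gamma_2][N,\gamma_3]$.
\end{lemma}

\begin{proof}
Treating the orbits separately, we may assume that $\langle\gamma_1,\gamma_2,\gamma_3\rangle$ is transitive on $\Omega$. Let $X$ be the set of non-trivial irreducible characters $\Psi=\bigotimes_\omega\chi_\omega$ of $N$ fixed by all three $\gamma_j$. By transitivity, the $\chi_\omega$ are non-trivial and of equal degree, and any one of them determines $\Psi$.

For a cycle $c$ of $\gamma_j$ with base point $\omega$, put
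\[
U_{j,c}(\Psi)=a_{\chi_\omega}((\gamma_j)_c)\,\chi_\omega(1)^{-|c|/3}.
\]
An operator permuting tensor factors cyclically has the same trace as the composite of its components around the cycle. Hence the sum in Lemma \ref{fourier}(i), for the group $N$, equals
\begin{equation}\label{sum}
\sum_{\Psi\in X}\ \prod_{j,c}U_{j,c}(\Psi).
\end{equation}

We estimate norms on $X$ with counting measure. If $|c|\ge5$, the bound $a_\chi\le\chi(1)$ and (D3) give $\|U_{j,c}\|_3=o(1)$. If $|c|\le4$, then
\[
\|U_{j,c}\|_3^3\le E((\gamma_j)_c)\,\kappa(S)^{1-|c|}.
\]
This is $o(1)$ unless $|c|=1$ and $(\gamma_j)_c$ is as in the exceptional case of Proposition \ref{small}. For such an exceptional pair $(j,c)$ we still have $\|U_{j,c}\|_3=O(1)$ and $\|U_{j,c}\|_\infty=o(1)$.

Apply H\"older's inequality to three of the factors in (\ref{sum}), and bound the others by their suprema. We find that (\ref{sum}) is $o(1)$, and Lemma \ref{fourier}(i) applies, unless there are just three pairs $(j,c)$ and all are exceptional. In that event $|\Omega|=1$ and Lemma \ref{sl2} applies.
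\end{proof}

\begin{proof}[Proof of Corollary \ref{anab}]
Suppose it is false. For each $C$ take a counterexample $G$ of least order, and a minimal normal subgroup $N$. The universal cover of $N$ has the form $S^\Omega$, with $|S|\to\infty$ as $C\to\infty$, and its automorphism group is $\Aut(N)$. So the results above apply along a subsequence.

Let $g\in G$. By minimality, $g\in Nz_1z_2z_3$ with $z_j\in w_j(G)$. By Proposition \ref{genword} we may change the arguments of $w_j$ within their cosets of $N$ so that $z_j$ acts generically on $N$. Since $z^N=[N,\bar z^{-1}]z$, we have
\[
z_1^Nz_2^Nz_3^N=[N,\gamma_1][N,\gamma_2][N,\gamma_3]\,z_1z_2z_3,
\]
where $\gamma_j$ is conjugate to $\bar z_j^{-1}$ in $\Aut(N)$. By Lemma \ref{three} this set is $Nz_1z_2z_3$. So $g\in w_1(G)w_2(G)w_3(G)$, a contradiction.
\end{proof}

\section{Character values at generic automorphisms}\label{chars}

Here we prove Proposition \ref{small}.

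\subsection*{Alternating groups}

A permutation with $h$ cycles has all its irreducible character values in $\Sym(n)$ bounded by $2^{h-1}h!$ (\cite{LS1}, Theorem 7.2). Let $\chi$ be a $\gamma$-invariant irreducible character of $\Alt(n)$, lying under the character $\psi$ of $\Sym(n)$. If $\psi$ extends $\chi$, then $a_\chi(\gamma)=|\psi(\gamma)|$. If not, then $\gamma$ is even, and $\chi(\gamma)=\psi(\gamma)/2$ because $\gamma$ commutes with a transposition. So $a_\chi(\gamma)=O(1)$, and by (D3) these characters contribute $o(1)$ to $E(\gamma)$.

The faithful irreducible characters of $2.\Alt(n)$ have degree at least $2^{(n-3)/2}$, by Schur, while $|C_S(\gamma)|\le2n^{c_0}$. By Lemma \ref{fourier}(ii) they too contribute $o(1)$.

\subsection*{Groups of Lie type}

Let $m=m(\gamma)$ and $y=y(\gamma)$, and take $u,v,Q_0$ as in (\ref{uv}) for $\gamma$. If $m\ge8r$, Lemma \ref{descent}(i) gives $|C_S(\gamma)|\le|\G^u|\le Q^{r/2}$. Then $E(\gamma)\ll Q^{-r/4}$, by (D1) and Lemma \ref{fourier}(ii).

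So assume that $y$ is almost regular. The group $\mathbf L=C_\G(y_s)$ is connected and reductive, as $\G$ is simply connected. It is $u$-stable and contains $C_\G(v)$. Therefore
\begin{equation}\label{cent}
|C_S(\gamma)|\le|\mathbf L^u|\le(Q_0+1)^{\dim\mathbf L}.
\end{equation}

\medskip\noindent\textbf{Case (C).} We claim that $|C_S(\gamma)|\le Q^{1.3r}$. For $Q\ge3$ this follows from (\ref{cent}), as $Q+1\le Q^{1.27}$.

For $Q=2$, the order of $\mathrm{Out}(S)$ divides $6$, so we may take $y\in S$. The centraliser of $y_s$ in the full linear or isometry group is a direct product of classical groups, at most one for each irreducible factor of the characteristic polynomial. There are $o(r)$ distinct such factors, since the field has at most four elements. Each of these classical groups has order at most $3\cdot2^e$, where $e$ is its dimension as an algebraic group over $\F_2$. Thus $|C_S(\gamma)|\le3^{o(r)}2^{r+111}$, and the claim follows.

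By (D2) and Lemma \ref{fourier}(ii), the non-Weil characters contribute at most $Q^{1.95r-2r+O(1)}=o(1)$ to $E(\gamma)$.

A Weil character $\chi$ is a constituent of a reducible Weil character $\Theta$, and $|\Theta(x)|$ is at most the number of vectors of the natural module fixed by $x$ \cite{Ge}. So $\langle\chi^2,\chi^2\rangle\le\langle\Theta^2,\Theta^2\rangle$ is at most the number of $S$-orbits on quadruples of vectors. This is $Q^{O(1)}$ by Witt's lemma. Lemma \ref{fourier}(iii) now gives $a_\chi(\gamma)^3\le Q^{0.975r+O(1)}$. By (D1) and (D2), the Weil characters contribute at most $Q^{-0.025r+O(1)}=o(1)$.

\medskip\noindent\textbf{Case (B).} Now $\mathbf L=T$ is a maximal torus. If $m\ge2$, then (\ref{cent}) gives $|C_S(\gamma)|\ll Q^{r/2}$, and again $E(\gamma)\ll Q^{-r/4}$. So let $m=1$; then $\gamma$ is induced by $v$.

\smallskip
\emph{Suppose that $v$ is an inner automorphism of $\G$.} Take a regular embedding of $\G$ in a group $\widetilde\G$ with connected centre. Then $\gamma$ is conjugation by some $z\in\widetilde\G^F$ whose centraliser is a maximal torus $\widetilde T$, and $\widetilde\G^F=S\widetilde T^F$.

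Let $\chi$ be $\gamma$-invariant, and let $\psi$ be an irreducible character of $\widetilde\G^F$ above it. By Clifford's theorem, the restriction of $\psi$ to the normal subgroup $S\langle z\rangle$ is a sum of $\widetilde T^F$-conjugates of an extension of $\chi$. These all take the same value at $z$, so $a_\chi(\gamma)\le|\psi(z)|$. By \cite{DL}, (7.6.2),
\[
\psi(z)=\sum_\vartheta\langle\psi,R_{\widetilde T}^\vartheta\rangle\,\vartheta(z),
\]
where $\vartheta$ runs over the linear characters of $\widetilde T^F$. Let $W$ be the Weyl group. By the disjointness and orthogonality theorems (\cite{DL}, 6.3 and 6.8), at most $|W|$ terms are non-zero, and each has absolute value at most $|W|^{1/2}$.

Thus $a_\chi(\gamma)=O(1)$ and $E(\gamma)\ll\sum_{\chi\ne1}\chi(1)^{-1}$. By (D3) this is $o(1)$ unless $S=\SL_2(Q)$. That is the exceptional case of the proposition. There the sum is $O(1)$, since it has $O(Q)$ terms, each $O(1/Q)$.

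\smallskip
\emph{Suppose that $v$ is not inner.} Then $\G$ has type $A_r$ $(r\ge2)$, $D_r$ $(r\ge4)$ or $E_6$, and $v$ acts on the roots of $T$ by a symmetry outside $W$. The group $C_\G(v)=C_T(v)$ has boundedly many components. If $r'$ is its dimension, then $|C_S(\gamma)|\ll Q^{r'}$, and so $E(\gamma)\ll Q^{3r'/2}/\kappa(S)$.

In types $D_r$ and $E_6$ we have $r'\le r-1$, so $3r'/2<2r-3$ and (D1) finishes the proof. In type $A_r$, the symmetry is the negative of a permutation of $r+1$ coordinates, and $r'$ is the number of its cycles of even length. So $r'\le\lfloor(r+1)/2\rfloor$, and $3r'/2<r$ unless $r=3$.

There remain $\SL_4(Q)$ and $\SU_4(Q)$, with $|C_S(\gamma)|\ll Q^2$. By (D2), the non-Weil characters contribute $O(1/Q)$. Put $\epsilon=1$ for $\SL_4$ and $\epsilon=-1$ for $\SU_4$. A Weil character has the form
\[
\chi(x)=\frac1{Q-\epsilon}\sum_{\lambda^{Q-\epsilon}=1}\vartheta(\lambda)(\epsilon Q)^{\dim\ker(x-\lambda)}+O(1)
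\]
for a linear character $\vartheta$. Hence $|\chi(x)|\ll Q^{h-1}$, where $h$ is the largest dimension of an eigenspace of $x$ over $\overline\F_p$. The elements with a given $h$ lie in a subvariety of bounded degree and codimension $h^2-1$, so they form a proportion $O(Q^{1-h^2})$ of $S$. Therefore
\[
\langle\chi^2,\chi^2\rangle\ll\max_{1\le h\le4}Q^{4(h-1)+1-h^2}=Q.
\]
Lemma \ref{fourier}(iii) gives $a_\chi(\gamma)\ll Q^{3/4}$. So the Weil characters contribute $\ll Q^{3/4}|C_S(\gamma)|/Q^3\ll Q^{-1/4}$. This completes the proof of Proposition \ref{small}.

\section{Classical groups of large rank}\label{large}

In this section we are in case (C), but $F$ may be any Steinberg endomorphism of $\G$. Following an idea of \cite{NS}, \S5, also used in \cite{N}, we work in a subgroup over the prime field that is centralised by representatives of all outer automorphisms.

Let $V$ be the natural module of $\G$, of dimension $n$. Put $\ell=\lfloor(n-3)/6\rfloor$ and $K=\SL_{3\ell}(p)$, and let $M$ be the natural module of $K$ over $\overline\F_p$.

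\begin{lemma}\label{K}
There is an embedding $K\le\G^F$ for which $V\cong M\oplus M^*\oplus V_0$, with $V_0$ trivial. For each $b\in C_\A(F)$ there is $s\in\G^F$ such that $\bar sb$ centralises $K$.
\end{lemma}

\begin{proof}
Note that $3\le\dim V_0\le8$. Let $Y$ be the set of homomorphisms $K\to\G$ that give $V$ this structure. It is non-empty. It is stable under $\A$, because the module is isomorphic to its dual and to its Frobenius twist, and in type $D_r$ the graph automorphism is induced by an isometry.

We claim that $\G$ is transitive on $Y$, with connected stabilisers. For $\SL(V)$ transitivity is clear, and the stabiliser is an extension of a two-dimensional torus by $\SL(V_0)$. In the other types, $M$ and $M^*$ are irreducible and non-isomorphic. So they are totally singular subspaces in duality, with orthogonal complement $V_0$. Transitivity follows from Witt's lemma, after composing with a reflection of $V_0$ if necessary. The stabiliser in $\mathrm{Sp}(V)$ or $\mathrm{SO}(V)$ is $\GL_1\times\mathrm{Sp}(V_0)$ or $\GL_1\times\mathrm{SO}(V_0)$, where $\mathrm{SO}$ denotes the connected orthogonal group. As $K$ is perfect, lifts to $\mathrm{Spin}(V)$ are unique, and the stabiliser there is the full preimage. This is connected, because $\mathrm{Spin}(V_0)$ is connected and contains the kernel of the covering.

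By the Lang--Steinberg theorem, the $F$-fixed points of $Y$ form a single non-empty $\G^F$-orbit. This orbit is preserved by $C_\A(F)$, and the lemma follows.
\end{proof}

Let $t\in K$ have eigenvalues $\xi_1,\ldots,\xi_{3\ell}$ on $M$. Call $t$ \emph{separated} if, for each $j$ with $1\le j\le r^5$, the elements $(\xi_a\xi_b)^j$ with $a\le b$ are pairwise distinct.

\begin{lemma}\label{sep}
\emph{(i)} If $t$ is separated, $y\in C_\G(K)$ and $1\le j\le r^5$, then $t^jy$ is almost regular.

\emph{(ii)} For a fixed non-trivial word $w$, the set $w(K)$ contains a separated element.
\end{lemma}

\begin{proof}
(i) The element $y$ acts as scalars $\lambda$ and $\mu$ on $M$ and $M^*$. The eigenvalues $\lambda\xi_a^j$ of $t^jy$ on $M$ are distinct, as are its eigenvalues $\mu\xi_b^{-j}$ on $M^*$. The equation $\lambda\xi_a^j=\mu\xi_b^{-j}$ holds for at most two ordered pairs $(a,b)$. So $t^jy$ has at least $n-10$ distinct eigenvalues on $V$, and at most $11\cdot10$ ordered pairs of distinct weights of $V$ agree on its semisimple part. Every root is a difference of two weights of $V$. Hence at most $110$ roots take the value $1$ there.

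(ii) Let $D$ be the diagonal torus of the subgroup $\SL_3(p^\ell)\le K$. By \cite{LST1}, Corollary 5.3.3, there is $\delta=\delta(w)>0$ such that, for large $p^\ell$, at least $\delta|D|$ elements of $D$ are values of $w$ in $\SL_3(p^\ell)$. So it suffices to show that all but $o(|D|)$ elements of $D$ are separated.

The eigenvalues of $\mathrm{diag}(\eta_1,\eta_2,\eta_3)$ on $M$ are the $\eta_i^{p^e}$ with $e\in\mathbb Z/\ell$. A forbidden relation involves at most four residues $e$. After applying a power of the Frobenius map, we may represent them in $[0,3\ell/4]$. The relation then reads
\[
(\eta_1^{A_1}\eta_2^{A_2}\eta_3^{A_3})^j=1,
\]
where the integers $A_i$ are obtained by distributing four terms $p^{e_1},p^{e_2},-p^{e_3},-p^{e_4}$ among three places.

The $A_i$ are not all equal. Indeed, suppose they are. If no place is empty, two places hold single terms of the same sign, and the third $A_i$ has the opposite sign. If some place is empty, all the $A_i$ vanish. Since a sum of two powers of $p$ determines its summands, the two sides of the relation then involve the same pair of indices, which was excluded.

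As $\eta_3=(\eta_1\eta_2)^{-1}$, it follows that the relation holds on a proportion at most $4jp^{3\ell/4}/(p^\ell-1)$ of $D$. Summing over $O(r^4)$ relations and over $j\le r^5$ gives $O(r^{14}2^{-\ell/4})=o(1)$.
\end{proof}

\section{Powers}\label{powersec}

Here we prove Proposition \ref{genpower}.

\subsection*{Alternating groups}

We have $k\le n^2$, so $2k$ has $O(\log n)$ prime divisors. Let $n'$ be whichever of $n-2$ and $n-3$ is odd. By Vinogradov's theorem, $n'$ is a sum of three primes in $\gg n^2/\log^3n$ ways. Only $O(n\log n)$ of these involve a divisor of $2k$. Take three disjoint cycles, of prime lengths not dividing $2k$, with total length $n'$. If $\beta$ is odd, adjoin a disjoint transposition. The resulting permutation has the form $\alpha\beta$. Its $k$th power has at most six cycles and stabilises a set of two points, so it is generic.

\subsection*{Groups of Lie type}

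Take $m,u,v,Q_0$ as in (\ref{uv}) for $\beta$, and put
\[
m'=m/\gcd(m,k),\qquad j=k/\gcd(m,k).
\]
Every $(\alpha\beta)^k$ has field order $m'$, so we may assume that $m'<8r$. Then
\begin{equation}\label{jbound}
1\le j<8rk/m=o(r^3\log Q_0).
\end{equation}
Also $((\alpha\beta)^k)^{6m'}=((\alpha\beta)^m)^{6j}$. By Lemma \ref{descent}(ii), it suffices to find $x\in\G^u$ such that $(\bar xv)^{6j}$ is conjugation by an almost regular element. In doing so we may first replace $v$ by $\bar sv$, for any $s\in\G^u$.

\medskip\noindent\textbf{Case 1.} Suppose that we are in case (B), or in case (C) with $Q_0\ge r^7$. Then (\ref{jbound}) implies $r^3j=o(Q_0)$.

The $u$-stable pairs $T\le B$ are conjugate under $\G^u$, so we may assume that $v$ normalises one of them. Then $v^6=\bar y$ with $y\in T$. Define $\F$ and $\theta:\F^*\to T^u$ as in Section \ref{lie}, with $u$ in place of $F$. As $v$ permutes the positive coroots and commutes with $u$, it fixes every $\theta(t)$. So for $x=\theta(t)$, the automorphism $(\bar xv)^{6j}$ is conjugation by $\theta(t)^{6j}y^j$.

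This element is regular unless $t^{6jn_\sigma}\sigma(y)^j=1$ for one of the $O(r^2)$ positive roots $\sigma$. By (\ref{theta}), that excludes only $O(r^3j|\F|/Q_0)=o(|\F|)$ values of $t$.

\medskip\noindent\textbf{Case 2.} Suppose that we are in case (C) with $Q_0<r^7$. Then (\ref{jbound}) gives $6j\le r^5$. Apply Lemma \ref{K} with $u$ in place of $F$, so that we may assume $v$ centralises $K\le\G^u$. Then $v^{6j}=\bar y$ with $y\in C_\G(K)$. By Lemma \ref{sep} there is a separated $x\in K$, and $(\bar xv)^{6j}$ is conjugation by the almost regular element $x^{6j}y$.

\section{Words}\label{wordsec}

Here we prove Proposition \ref{genword}. Each $\beta_i\in\Aut(S)\wr\Sym(\Omega)$ has components $\beta_{i,\omega}\in\Aut(S)$, indexed by $\omega\in\Omega$. We are free to multiply these by inner automorphisms, independently of one another.

\subsection*{Cases (A) and (C)}

In case (C) let $K$ be as in Lemma \ref{K}. In case (A) let $K$ be the preimage of $\Alt(n-2)$. We may assume that all the $\beta_{i,\omega}$ centralise $K$ in case (C), and that they lie in $\langle(n-1\ \,n)\rangle$ in case (A).

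For $x_1,\ldots,x_d\in K$, let $\alpha_i$ be conjugation by $(x_i,\ldots,x_i)$, and put $t=w(x_1,\ldots,x_d)$. Every $\alpha_i$ commutes with every $\beta_{i'}$. So for a cycle $c$ of $\gamma=w(\alpha_1\beta_1,\ldots,\alpha_d\beta_d)$ we have
\[
\gamma_c=\bar t^{\,|c|}\delta_c,
\]
where $\delta_c$ lies in the group generated by the $\beta_{i,\omega}$. Let $|c|\le4$.

In case (A) we use the theorem of Larsen and Shalev \cite{LS1} that, in all large alternating groups, $w$ takes a value with a bounded number of cycles. Choose $t$ to map to such a value in $\Alt(n-2)$. Then $\gamma_c$ has at most $c_0$ cycles and stabilises $\{n-1,n\}$.

In case (C) choose $t$ separated, by Lemma \ref{sep}(ii). Let $m=m(\gamma_c)$. Modulo the centre we have $y(\gamma_c)=t^{6m|c|}y(\delta_c)$, and $y(\delta_c)\in C_\G(K)$. If $m<8r$ then $6m|c|\le r^5$, and $y(\gamma_c)$ is almost regular by Lemma \ref{sep}(i).

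Thus $\gamma$ is generic in both cases.

\subsection*{Case (B)}

We use attracting and repelling flags, as in Tits's construction of free subgroups \cite{T}. For $y\in\G$ put $\Delta(y)=\prod_\sigma(\sigma(y_s)-1)$, the product being over all roots. This is the coefficient of $X^r$ in $\det(X+\operatorname{Ad}y-1)$. It is non-zero exactly when $y$ is regular semisimple.

\begin{lemma}\label{ping}
Let $g\in\G$. For $1\le h\le L$ let $P_h,P_h^-$ be opposite Borel subgroups, and let $\mu_h$ be a cocharacter of $P_h\cap P_h^-$ that is strictly dominant for $P_h$. Put $P_{L+1}=gP_1g^{-1}$, and suppose that $P_h^-$ is opposite to $P_{h+1}$ for every $h$. Then $\Delta(\mu_1(t)\cdots\mu_L(t)g)$ is a non-zero Laurent polynomial in $t$.
\end{lemma}

\begin{proof}
Regard $y=\mu_1(t)\cdots\mu_L(t)g$ as a point of $\G$ over an algebraic closure of $\overline\F_p((1/t))$, and extend the valuation $-\deg$ to this field. Conjugate each pair $(P_h\cap P_h^-,P_h)$ to a fixed pair $(T,B)$, and let $\mu$ be the sum of the images of the $\mu_h$. Then $\mu$ is strictly dominant.

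Consider the irreducible left $\G$-module of highest weight $\lambda$. Each Borel subgroup stabilises a unique line and a unique hyperplane in it. For opposite Borel subgroups, the line of one is complementary to the hyperplane of the other. The leading coefficient of $\mu_h(t)$ on this module is the projection $\pi_h$ onto the line of $P_h$ along the hyperplane of $P_h^-$. So $y$ acts as
\[
t^{\langle\lambda,\mu\rangle}\big(\pi_1\cdots\pi_L\,g+\text{terms of negative degree}\big).
\]
By hypothesis, $\tr(\pi_1\cdots\pi_Lg)\ne0$. Hence the largest degree of an eigenvalue of $y$ is exactly $\langle\lambda,\mu\rangle$.

Now conjugate $y_s$ into $T$ in such a way that $\deg\sigma(y_s)\ge0$ for all positive roots $\sigma$. Then the largest degree of an eigenvalue is $\deg\lambda(y_s)$. So $\deg\lambda(y_s)=\langle\lambda,\mu\rangle$ for all dominant $\lambda$, and hence for all weights. In particular $\deg\sigma(y_s)\ne0$ for every root $\sigma$, and $\Delta(y)\ne0$.
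\end{proof}

Since genericity is preserved by conjugation, we may assume that $w$ is cyclically reduced. Let $|w|$ be its length.

A proportion $1-O(1/Q)$ of the $F$-stable Borel subgroups are opposite to any given one. So we can choose $2d$ pairwise opposite $F$-stable Borel subgroups
\[
B_1^+,B_1^-,\ldots,B_d^+,B_d^-.
\]
The group $S$ is transitive on ordered pairs of opposite $F$-stable Borel subgroups. We may therefore assume that each $\beta_{i,\omega}$ is induced by some $b_{i,\omega}\in C_\A(F)$ normalising both $B_i^+$ and $B_i^-$.

Let $\theta_i$ be the map $\theta$ of Section \ref{lie} for the pair $(B_i^+\cap B_i^-,B_i^+)$. Choose elements $t_{i,\omega}\in\F^*$ independently and uniformly at random. Define $\alpha_i$ so that $\alpha_i\beta_i$ has components $\overline{\theta_i(t_{i,\omega})}\,\beta_{i,\omega}$, and put $\gamma=w(\alpha_1\beta_1,\ldots,\alpha_d\beta_d)$. Neither the cycles $c$ of $\gamma$ nor the field orders $m(\gamma_c)$ depend on the random choices.

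\begin{lemma}\label{prob}
If $|c|\le4$, then $\gamma_c$ is generic with probability $1-o(1)$.
\end{lemma}

\begin{proof}
We may assume that $m=m(\gamma_c)<8r$. Write
\[
w^{6m|c|}=X_{i_1}^{\epsilon_1}\cdots X_{i_L}^{\epsilon_L}\qquad(\epsilon_h=\pm1).
\]
This word is cyclically reduced, and $L\le192r|w|$ is bounded. Reading it from the base point of $c$, we see that $\gamma_c^{6m}$ is induced by
\[
\prod_{h=1}^L\big(\overline{\theta_{i_h}(t_h)}\,b_{i_h,\omega_h}\big)^{\epsilon_h}=\prod_{h=1}^L\overline{z_h(t_h)}\,c_h
\]
for certain $\omega_h\in\Omega$, where $t_h=t_{i_h,\omega_h}$ and $c_h=b_{i_h,\omega_h}^{\epsilon_h}$. The variables $t_h$ need not be distinct. Each $z_h$ is a product of one or two elementary maps for the pair $(B_{i_h}^+\cap B_{i_h}^-,B_{i_h}^{\epsilon_h})$.

Put $d_h=c_1\cdots c_h$, with $d_0=1$. As $d_L$ is the $6m$th power of an element of field order $m$, we have $d_L\in\bar g\langle F\rangle$ for some $g\in\G$ independent of the variables. Hence, modulo the centre,
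\begin{equation}\label{yformula}
y(\gamma_c)=\Big(\prod_{h=1}^L{}^{d_{h-1}}z_h(t_h)\Big)g .
\end{equation}
Define
\[
P_h={}^{d_{h-1}}B_{i_h}^{\epsilon_h},\qquad P_h^-={}^{d_{h-1}}B_{i_h}^{-\epsilon_h}={}^{d_h}B_{i_h}^{-\epsilon_h}.
\]
Since the word is cyclically reduced, $B_{i_h}^{-\epsilon_h}$ is opposite to $B_{i_{h+1}}^{\epsilon_{h+1}}$, with subscripts taken modulo $L$. So $P_h^-$ is opposite to $P_{h+1}$ for $h<L$, and $P_L^-$ is opposite to $gP_1g^{-1}$.

The $h$th factor in (\ref{yformula}) is a product of one or two elementary maps for $(P_h\cap P_h^-,P_h)$. Altogether these maps involve at most $4L$ residues $e(\sigma)$ modulo $f$, so there is a gap of length at least $f/(4L)$ between two cyclically consecutive residues. (Such gaps are exploited in a similar way in \cite{LS2}.) Applying one automorphism of $\F$ to all the variables preserves their distribution and translates these residues. So we may assume that the residues have representatives in $[0,f-f/(4L)]$. With these representatives, (\ref{yformula}) becomes
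\[
y(\gamma_c)=\mu_1(t_1)\cdots\mu_L(t_L)\,g,
\]
where $\mu_h$ is strictly dominant for $P_h$ and its pairings with roots are $O(|\F|^{1-1/(4L)})$.

Thus $\Delta(y(\gamma_c))$ is given by a Laurent polynomial in at most $L$ variables, with exponents of absolute value $O(|\F|^{1-1/(4L)})$. By Lemma \ref{ping} it is non-zero even when all the variables are set equal. By the Schwartz--Zippel lemma, it vanishes with probability $O(|\F|^{-1/(4L)})=o(1)$.
\end{proof}

For each cycle $c$ of length at most $4$, consider the event that $\gamma_c$ is not generic. It depends on at most $4|w|$ of the variables $t_{i,\omega}$. Each variable is involved in at most $|w|$ such events, because the variable and the position in $w$ at which it is met determine the starting point in $\Omega$. So each event is mutually independent of all but at most $4|w|^2$ others, and it has probability $o(1)$ by Lemma \ref{prob}. By the Lov\'asz local lemma (\cite{AS}, Chapter 5), with positive probability none of these events occurs. Then $\gamma$ is generic.

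This proves Proposition \ref{genword}, and completes the proofs of Theorems \ref{powers} and \ref{words} and Corollary \ref{anab}.

\section{Sharpness}\label{examples}

For $g_1,g_2\in S$, the set $[S,\bar g_1][S,\bar g_2]$ is a translate of $C_1C_2$, where $C_j$ is the conjugacy class of $g_j^{-1}$. If it equals $S$, then $C_1C_2=S$, and in particular $C_2=C_1^{-1}$.

\begin{example}
\emph{Two factors do not suffice, for any exponents.} Let $S=\SL_2(p)$ with $p\equiv3\pmod4$ and $p>3$, and take $\beta_1=\beta_2=1$. Suppose that $C_1C_2=S$. As $\pm1\in C_1C_2$, we have $C_2=C_1^{-1}=-C_1^{-1}$. So the elements of $C_1$ and $C_2$ have trace zero, and square to $-1$.

Write a non-trivial unipotent element as $ab$, with $a\in C_1$ and $b\in C_2$. Then $(ab)^a=ba=(ab)^{-1}$, so $a$ preserves the fixed line of $ab$. Its eigenvalue on that line is a square root of $-1$ in $\F_p$, which is impossible.
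\end{example}

\begin{example}
\emph{Two factors do not suffice for simple groups.} Let $S=\mathrm{PSL}_3(p)$ with $p\equiv1\pmod9$. Let $\beta_1$ be the inverse transpose map, and let $\beta_2$ be conjugation by a matrix whose determinant is not a cube. Both $\gamma_1=(\alpha_1\beta_1)^2$ and $\gamma_2=(\alpha_2\beta_2)^3$ are inner. The first is induced by a matrix $s(s^{\mathsf T})^{-1}$. This has determinant $1$, and has $1$ as an eigenvalue because $s-s^{\mathsf T}$ is singular. The second is induced by $y^3$, where $y\in\GL_3(p)$ and $\det y$ is not a cube.

Suppose that $S=[S,\gamma_1][S,\gamma_2]$. Then $\gamma_2$ is conjugate to $\gamma_1^{-1}$, so $y^3$ has an eigenvalue $\lambda\in\F_p^*$ with $(\det y)^3=\lambda^3$. Cube roots of unity are cubes in $\F_p$, so $\lambda$ is not a cube. Thus $X^3-\lambda$ is irreducible and must be the characteristic polynomial of $y$. Hence $\gamma_2=1$, and so $\gamma_1=1$, a contradiction.
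\end{example}

\begin{example}
\emph{An exponential bound on $|S|$ is needed.} Let $S=\SL_2(2^f)$ with $f\ge2$. Let $\beta$ be induced by the squaring Frobenius map $\phi$, so that $F=\phi^f$. For $s\in S$ put $b=\bar s\phi$. By the Lang--Steinberg theorem, $\G^b\cong\SL_2(2)$. The automorphism $b^fF^{-1}$ of $\G$ is inner and commutes with $b$. As $\mathrm Z(\G)=1$, it is induced by an element of $\G^b$, and so its order divides $6$.

Therefore, with $q=6f$, we have $[S,(\alpha\beta)^q]=\{1\}$ for every inner automorphism $\alpha$, although $|S|>2^{q/2-1}$.
\end{example}

\end{document}
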